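# Linear deviations in extensive-form games by subtracting minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina and Pipis described all linear maps from a sequence-form strategy polytope to a polytope in standard form by polynomially many linear constraints. They deduced that linear-swap regret can be minimized with polynomial-time iterations. Their proof is a structural induction of several pages, and the shortest later arguments rest on linear programming duality. We prove the full characterization in half a page using neither. For each terminal sequence in turn, subtract as much of that coordinate as nonnegativity allows. The remainder is nonnegative and vanishes at a strictly positive strategy, so it vanishes on all strategies. We also derive the regret and running-time bounds in full.

## 1. Setting and statements

Fix a player with perfect recall in a finite extensive-form game. Let $J$ be the player's set of decision points, assumed nonempty. The *sequences* are the empty sequence $\varnothing$ and the pairs $ja$, where $a$ is an action at $j\in J$. Let $\Sigma$ be the set of sequences, and put $n=|\Sigma|$.

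Each decision point $j$ has a parent sequence $\operatorname{par}(j)$, and sequences and decision points together form a tree rooted at $\varnothing$. Write $C_\sigma=\{j:\operatorname{par}(j)=\sigma\}$. A sequence $\sigma$ is *terminal* if $C_\sigma$ is empty. Let $Z$ be the set of terminal sequences; it does not contain $\varnothing$.

Define $E\in\mathbb R^{J\times\Sigma}$ and the *sequence-form polytope* $\mathcal Q$ by
$$
(Ex)[j]=\sum_a x[ja]-x[\operatorname{par}(j)],\qquad
\mathcal Q=\{x\ge 0:\ x[\varnothing]=1,\ Ex=0\}.
$$

A *pure strategy* chooses an action at each decision point. It *plays* $\sigma$ if it chooses every action on the path to $\sigma$. We identify it with the $0/1$ indicator vector of the sequences it plays, and write $\Pi$ for the set of these vectors. We use three basic facts about the model (see [10]), whose proofs we recall.

**(S1)** *$\mathcal Q=\operatorname{conv}\Pi$.* Clearly $\Pi\subseteq\mathcal Q$. Given $x\in\mathcal Q$, choose action $a$ at each $j$ independently with probability $x[ja]/x[\operatorname{par}(j)]$, choosing arbitrarily if the denominator is zero. Then each $\sigma$ is played with probability $x[\sigma]$.

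**(S2)** *Every sequence is played by some pure strategy.* Choose the actions on its path.

**(S3)** *If $x\in\mathcal Q$ is positive on $Z$, it is positive on $\Sigma$.* Indeed $x[\operatorname{par}(j)]\ge x[ja]$, and every nonterminal sequence has a terminal descendant.

As in [1], a map on $\mathcal Q$ is *linear* if it has the form $x\mapsto Fx$ for a matrix $F$. This includes affine maps, because $x[\varnothing]=1$. The main theorem of [1] is the following.

> **Theorem 1** ([1, Theorem 3.1]). Let $\mathcal P=\{y\in\mathbb R^d:Py=p,\ y\ge0\}\subseteq[0,\gamma]^d$, where $P\in\mathbb R^{k\times d}$. Let $\mathcal M$ be the polytope of matrices $A\in\mathbb R^{d\times\Sigma}$ whose columns $A_\sigma$ satisfy:
>
> **(a)** $A_\sigma\in[0,\gamma]^d$ for all $\sigma$, and $A_\sigma=0$ for $\sigma\notin Z$;
>
> **(b)** there are vectors $b_j\in\mathbb R^k$, $j\in J$, with
> $$
> PA_{ja}=b_j\quad(ja\in Z),\qquad
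> \sum_{j'\in C_{ja}}b_{j'}=b_j\quad(ja\notin Z),\qquad
> \sum_{j'\in C_\varnothing}b_{j'}=p.
> $$
>
> Then every $A\in\mathcal M$ maps $\mathcal Q$ into $\mathcal P$, and every linear map $\mathcal Q\to\mathcal P$ agrees on $\mathcal Q$ with some $A\in\mathcal M$.

For the application to learning, take $\mathcal P=\mathcal Q$ and $\gamma=1$. Algorithm 1 of [1] starts from any $A_1\in\mathcal M$ and does the following in round $t$:

1. Play $x_t\in\mathcal Q$ with $A_tx_t=x_t$.
2. Observe a loss $\ell_t\in[0,1]^\Sigma$ and form $Y_t=A_t-\ell_tx_t^\top/\sqrt t$.
3. Let $A_{t+1}$ be the Euclidean projection of $Y_t$ onto $\mathcal M$.

> **Theorem 2** ([1, Theorems 3.2 and D.1]). For all losses, all $T$, and all linear $\phi:\mathcal Q\to\mathcal Q$,
> $$
> \sum_{t=1}^T\langle\ell_t,\ x_t-\phi(x_t)\rangle\le 7n^2\sqrt T.
> $$
> This remains true if each entry of $Y_t$ is changed by at most $1/t$ before projecting. If that freedom is used to round the entries to multiples of $1/t$, round $t$ takes $O(n^{10}+n^8\log t)$ arithmetic operations.

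Theorem 2 implies the bounds stated in [1], which are $O(n^2\sqrt T)$ regret and, for an implementation with inexact projections, $O(n^{10}\log n\log^2t)$ operations per round.

## 2. Previous proofs and what is new

**Structural proofs.** Farina and Pipis [1, Appendix B] prove Theorem 1 by induction over subtrees, letting the right-hand side $p$ vary. They use a proposition on linear maps of Cartesian products, three lemmas, and an auxiliary theorem for subtrees. Zhang, Farina and Sandholm [2] identify the linear self-maps of $\mathcal Q$ with "untimed communication deviations". This gives a different tree-based description and a faster algorithm.

**Duality proofs.** Zhang et al. [3, Theorem C.1] describe the affine self-maps of any explicitly given polytope using strong LP duality. Pollatos and Marchesi [4, Section 4] represent the self-maps of $\mathcal Q$ by nonnegative matrices indexed by terminal sequences. They pass to terminal coordinates, write the polytope there as an affine slice of the orthant, choose positive weights to absorb constants, and apply LP duality to each row.

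This argument adapts to Theorem 1, and it is the simplest earlier route I know. It delegates the essential step, the existence of nonnegative coefficients, to the duality theorem.

**Other algorithms.** Linear-swap regret can now be minimized over general convex sets. The known routes use ellipsoid-based semi-separation [5], response-based approachability with John's theorem to bound the norms of the deviations [6], or multicalibration with a solver for expected variational inequalities [7]. These results apply more widely than Theorem 2. They concern different algorithms and do not give Theorem 1.

**What is new.** The contribution is the proof of Theorem 1 in Section 3. It consists of one greedy pass, in arbitrary order, and one short lemma used twice. Its only outside ingredient is that a row vector annihilating the kernel of a matrix lies in its row space. It needs no recursion on the tree, no change of coordinates, and no separation, minimax or duality theorem.

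| Requirement | Induction [1] | Duality route [3, 4] | This paper |
|---|---|---|---|
| Nonnegative entries | induction and product proposition | LP duality | subtract minima |
| Terminal columns only | column-spreading lemma | new coordinates and normalizing weights | by construction |
| Entries at most $\gamma$ | separate argument | separate argument | by construction |
| The vectors $b_j$ | carried through the induction | separate argument | the same lemma again |

Subtracting minima is an old device. It appears in the Hungarian method [11] and the local-ratio method [12], and [1, 2] shift minima between parts of the tree. What is new here, to my knowledge, is to minimize over whole strategies and then show by one averaging step that nothing remains.

The deduction of Theorem 2 follows Gordon, Greenwald and Marks [8] and Zinkevich [9], as it does in [1]. I claim no novelty for it.

## 3. Proof of Theorem 1

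Call a row vector $h\in\mathbb R^\Sigma$ *tight* if $h\pi\ge0$ for all $\pi\in\Pi$, and every $z\in Z$ is played by some $\pi_z\in\Pi$ with $h\pi_z=0$.

**Lemma.** *A tight vector is a linear combination of the rows of $E$. In particular, it vanishes on $\mathcal Q$.*

*Proof.* Let $u\in\mathcal Q$ be the average of the $\pi_z$. Then $hu=0$, and every coordinate of $u$ is positive by (S3). Suppose $Ev=0$. For small $\varepsilon>0$, both $u\pm\varepsilon v$ are positive vectors in $\ker E$, hence positive multiples of points of $\mathcal Q$. Since $h$ is nonnegative on $\mathcal Q$ by (S1),
$$
0\le h(u\pm\varepsilon v)=\pm\varepsilon\,hv.
$$
So $h$ annihilates $\ker E$, and therefore lies in the row space of $E$. ∎

*Proof of Theorem 1.* Let $e$ be the unit vector of $\varnothing$, and let $B$ be the matrix with columns $b_j$. Column $ja$ of $BE$ is $b_j-\sum_{j'\in C_{ja}}b_{j'}$, and column $\varnothing$ is $-\sum_{j'\in C_\varnothing}b_{j'}$. So, given (a), condition (b) says column by column that
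$$
PA-pe^\top=BE\quad\text{for some }B.\tag{$*$}
$$

If $A\in\mathcal M$ and $x\in\mathcal Q$, then $Ax\ge0$ and $PAx=p+BEx=p$. Thus $Ax\in\mathcal P$.

Conversely, suppose $x\mapsto Fx$ maps $\mathcal Q$ into $\mathcal P$. We build $A$ row by row, with zeros in the nonterminal columns. Start with $h$ equal to row $i$ of $F$, so that $h\pi\in[0,\gamma]$ for all $\pi\in\Pi$. For each $z\in Z$ in turn, set
$$
A[i,z]:=\min\{h\pi:\ \pi\in\Pi\text{ plays }z\},\qquad h[z]:=h[z]-A[i,z].
$$
The minimum exists by (S2).

This step lowers $h\pi$ by $A[i,z]$ if $\pi$ plays $z$, and leaves it unchanged otherwise. So all values $h\pi$ stay in $[0,\gamma]$, and $A[i,z]\in[0,\gamma]$. Moreover, some strategy playing $z$ now has value $0$. It keeps that value, since values never rise and never become negative.

Hence the final $h$, which is row $i$ of $F-A$, is tight. By the Lemma, $Ax=Fx$ on $\mathcal Q$. Condition (a) holds by construction.

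Finally, $(PA-pe^\top)\pi=PF\pi-p=0$ for every $\pi\in\Pi$. So every row of $PA-pe^\top$ is tight, and the Lemma gives $(*)$. ∎

## 4. Proof of Theorem 2

Matrix norms and inner products are Frobenius.

**The algorithm is well defined.** The set $\mathcal M$ is a polytope, and it is nonempty by Theorem 1 applied to the identity map. For $A\in\mathcal M$ and $x\in\mathcal Q$, the averages $y_m=\frac1m\sum_{r=0}^{m-1}A^rx$ lie in $\mathcal Q$ and satisfy
$$
Ay_m-y_m=(A^mx-x)/m\to0.
$$
Any limit point of $(y_m)$ is therefore a fixed point of $A$ in $\mathcal Q$.

**Regret.** Allowing for the perturbation, write
$$
Y_t=A_t-G_t/\sqrt t,\qquad G_t=\ell_tx_t^\top+\Delta_t,
$$
where the entries of $\Delta_t$ are at most $1/\sqrt t$ in absolute value. Then $\|\Delta_t\|\le n/\sqrt t$ and $\|G_t\|\le2n$.

By Theorem 1, $\phi$ is represented by some $A\in\mathcal M$. Put $D_t=\|A_t-A\|^2$. By (a), $D_t\le n^2$. Projecting onto $\mathcal M$ does not increase the distance to $A$, so
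$$
D_{t+1}\le\|Y_t-A\|^2\le D_t-\frac2{\sqrt t}\langle G_t,A_t-A\rangle+\frac{4n^2}t.
$$
Since $x_t=A_tx_t$, it follows that
$$
\langle\ell_t,x_t-\phi(x_t)\rangle
=\langle G_t-\Delta_t,\ A_t-A\rangle
\le\frac{\sqrt t}2(D_t-D_{t+1})+\frac{3n^2}{\sqrt t}.
$$
Now sum over $t\le T$, using
$$
\sum_{t=1}^T\sqrt t\,(D_t-D_{t+1})\le\sum_{t=1}^T(\sqrt t-\sqrt{t-1})D_t\le n^2\sqrt T,
\qquad
\sum_{t=1}^T\frac1{\sqrt t}\le2\sqrt T.
$$
The regret is at most $(\tfrac12+6)\,n^2\sqrt T\le 7n^2\sqrt T$.

**Running time.** Like [1], we call a general-purpose solver. Consider a convex quadratic or linear program that has an optimum, with at most $N$ variables and constraints and integer data of total bit length $L$. We use two standard facts [13, 14]:

- It can be solved exactly in $O(N^3L)$ arithmetic operations.
- It has an optimal solution whose coordinates have $O(L)$-bit numerators over a common $O(L)$-bit denominator.

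Rounding $Y_t$ needs only $O(\log t)$ bits of each entry. Afterwards $tY_t$ is an integer matrix with entries of magnitude $O(t)$. The projection minimizes
$$
t\|A\|^2-2\langle tY_t,A\rangle
$$
over pairs $(A,B)$ satisfying (a) and $(*)$. Here $P$ is $E$ with the row $e^\top$ added, so it has at most $n$ rows. The program therefore has $O(n^2)$ variables and constraints, with constraint coefficients in $\{0,\pm1\}$. Its bit length is $L=O(n^4+n^2\log t)$, and solving it costs $O(n^6L)$ operations.

The optimal $A$ is unique, so the entries of $A_{t+1}$ have $O(L)$-bit numerators over a common $O(L)$-bit denominator. Finding $x\in\mathcal Q$ with $A_{t+1}x=x$ is then a linear program with $O(n)$ variables and constraints and bit length $O(n^2L)$. It costs $O(n^5L)$ operations.

The total is $O(n^6L)=O(n^{10}+n^8\log t)$. An initial pair $(A_1,x_1)$ can be found in the same way, by projecting the zero matrix. ∎

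The algorithm never runs the greedy pass of Section 3, so the size of $\Pi$ does not affect the running time.

## 5. Two by-products

**Integrality.** The construction uses only minima and subtraction. If a linear map sends every pure strategy to an integer point, the resulting matrix $A$ is integral. In particular, every linear deviation that sends pure strategies to pure strategies is represented by a $0/1$ matrix in $\mathcal M$.

**Other polytopes.** The tree enters the proof only through (S1)–(S3) and the rewriting of (b) as $(*)$. So Theorem 1, with $(*)$ in place of (b), holds for every nonempty $0/1$ polytope described by equations and nonnegativity. To see this, delete the coordinates that vanish identically, add a coordinate $\varnothing$ equal to $1$ to make the equations homogeneous, and let $Z$ consist of all coordinates. The regret bound of Theorem 2 carries over unchanged. Examples include unit-flow polytopes of acyclic networks and the Birkhoff polytope.

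## References

1. G. Farina and C. Pipis. Polynomial-time linear-swap regret minimization in imperfect-information sequential games. NeurIPS 2023. arXiv:2307.05448.
2. B. H. Zhang, G. Farina and T. Sandholm. Mediator interpretation and faster learning algorithms for linear correlated equilibria in general extensive-form games. ICLR 2024. arXiv:2310.15935.
3. B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer and T. Sandholm. Expected variational inequalities. arXiv:2502.18605, 2025.
4. V. Pollatos and A. Marchesi. Breaking the square-root barrier for linear swap regret in polyhedral games. arXiv:2611.33081, 2026.
5. C. Daskalakis, G. Farina, M. Fishelson, C. Pipis and J. Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. STOC 2025. arXiv:2412.20291.
6. I. Anagnostides, G. Farina, M. Fishelson, H. Luo and J. Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264, 2026.
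7. G. Farina and J. C. Perdomo. An efficient black-box reduction from online learning to multicalibration, and a new route to Φ-regret minimization. arXiv:2604.19592, 2026.
8. G. J. Gordon, A. Greenwald and C. Marks. No-regret learning in convex games. ICML 2008.
9. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
10. B. von Stengel. Efficient computation of behavior strategies. *Games and Economic Behavior* 14 (1996), 220–246.
11. H. W. Kuhn. The Hungarian method for the assignment problem. *Naval Research Logistics Quarterly* 2 (1955), 83–97.
12. R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Annals of Discrete Mathematics* 25 (1985).
13. R. D. C. Monteiro and I. Adler. Interior path following primal-dual algorithms. Part II: Convex quadratic programming. *Mathematical Programming* 44 (1989), 43–66.
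14. M. K. Kozlov, S. P. Tarasov and L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Computational Mathematics and Mathematical Physics* 20 (1980), 223–228.
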